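\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Randomized Hyperfiniteness by Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek and Tim\'ar proved that a bounded-degree Borel graph is \emph{uniformly Borel amenable} exactly when it is \emph{randomized Borel hyperfinite}. We give a short, self-contained proof. One formula defines the whole random exhaustion, and two one-line estimates verify it. Their three strengthenings of the Connes--Feldman--Weiss theorem then follow from Fubini's theorem. The same formula characterizes strict Borel amenability, which answers the first half of one of their questions.
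\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A countable Borel equivalence relation is \textbf{hyperfinite} if it is an increasing union of Borel equivalence relations that are \textbf{finite}, that is, have finite classes. Such a relation is amenable, and Connes, Feldman and Weiss \cite{CFW} proved the converse up to a null set for any given probability measure. Whether the null set can be avoided was asked by Weiss \cite{Weiss} for actions of amenable groups and by Kechris \cite{Kechris93} in general; see \cite{GMRS} for recent progress.

Elek and Tim\'ar \cite{ET} found a version of the equivalence that involves no measure on the underlying space. In it, amenability is uniform and the exhaustion is random. The purpose of this note is to prove their theorem by a direct construction.

\subsection{Uniform amenability and random exhaustions}
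Throughout, $G$ is a Borel graph of bounded degree on a standard Borel space $X$, and $\N=\{1,2,\dots\}$. We write $x\sim y$ for adjacency, $d_G$ for the graph distance, $B_r(x)$ for the closed ball, and $\cE_G$ for the relation of lying in the same component. The next two definitions are from \cite{ET}.

\begin{definition}[Uniform and strict Borel amenability]\label{def:amen}
The graph $G$ is \textbf{uniformly Borel amenable} if for each $n\in\N$ there are a Borel function $p_n:\cE_G\to[0,1]$ and a number $r_n$ such that
\begin{enumerate}
\item $p_n(x):=p_n(x,\cdot)$ is a probability measure on the component of $x$, for every $x\in X$;
\item $\|p_n(x)-p_n(y)\|_1<1/n$ whenever $x\sim y$;
\item $p_n(x)$ is supported in $B_{r_n}(x)$, for every $x\in X$.
\end{enumerate}
If only (1) and (2) are required, $G$ is \textbf{strictly Borel amenable}.
\end{definition}

\begin{definition}[Randomized hyperfiniteness]\label{def:hyp}
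The graph $G$ is \textbf{randomized Borel hyperfinite} if there are numbers $D_n<\infty$ and a random sequence $\cE_1\subset\cE_2\subset\cdots$ of finite Borel equivalence relations on $X$ such that, for each $n$,
\begin{enumerate}
\item every $\cE_n$-class has $d_G$-diameter at most $D_n$;
\item $\PP(x\not\equiv_{\cE_n}y)\le 1/n$ whenever $x\sim y$.
\end{enumerate}
\end{definition}

\noindent
As is implicit in \cite{ET}, a random Borel relation is a family $(\cE^\omega)$, indexed by a standard probability space, for which $\{(\omega,x,y):x\equiv_{\cE^\omega}y\}$ is Borel. Letting $D_n$ depend on $\omega$ gives the same notion; see Remark \ref{rem:bound}.

\begin{theorem}[Elek--Tim\'ar {\cite[Theorem 1]{ET}}]\label{main}
A bounded-degree Borel graph is uniformly Borel amenable if and only if it is randomized Borel hyperfinite.
\end{theorem}

\noindent
In \cite{ET} this is deduced from a strong form of the Connes--Feldman--Weiss theorem. We go in the opposite order, and recover Theorems 4, 2 and 3 of that paper as the three parts of the next statement.

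\begin{theorem}[Strong, simultaneous and uniform Connes--Feldman--Weiss \cite{ET}]\label{cfw}
Let $G$ be uniformly Borel amenable, let $(\cE_n)$ be as in Definition \ref{def:hyp}, and let the random set $A$ be the union of those components of $G$ that are classes of $\bigcup_n\cE_n$.
\begin{enumerate}
\item For each Borel probability measure $\mu$ on $X$, almost surely $\mu(A)=1$.
\item Given countably many Borel probability measures, $\cE_G$ is hyperfinite on an invariant Borel set that is conull for all of them.
\item For each $\eps>0$ there is $K$ such that every Borel probability measure $\mu$ admits a Borel set $W$ with $\mu(W)\le\eps$ whose deletion leaves components of size at most $K$.
\end{enumerate}
\end{theorem}

\noindent
Question 7.2 of \cite{ET} asks first whether Theorem \ref{main} survives when the bounds $r_n$ and $D_n$ are both dropped. Proposition 7.2 there treats a single scale, and the difficulty left open is to make the relations increase. Our relations increase by definition, and the answer is affirmative.

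\begin{theorem}[Strict Borel amenability]\label{strict}
A bounded-degree Borel graph $G$ is strictly Borel amenable if and only if there is a random sequence $\cE_1\subset\cE_2\subset\cdots$ of finite Borel subequivalence relations of $\cE_G$ satisfying (2) of Definition \ref{def:hyp}.
\end{theorem}

\subsection{The method and earlier work}
The proof of the difficult implication in \cite{ET} has three stages. First, $p_n$ is rounded to a common denominator $M$, and a random permutation of the colors of $X\times\{1,\dots,M\}$ selects one center for each vertex (Lemma 2.2 there). Next, the resulting tiles are shrunk to well separated packings (Lemma 2.1 and Proposition 2.3). Finally, packings of successive scales are merged, with an induction controlling their diameters and separation (Lemma 4.1 and the proof of Theorem 4).

Our proof needs none of these stages. At each scale, a vertex takes a random \emph{set} of nearby points as its label. Two vertices are $\cE_n$-equivalent if their labels are equal and nonempty at all scales beyond $n$. Sampled points do not compete with each other, so a union bound compares the labels of neighbors. No scale is built from another, so there is no induction.

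The ingredients have precedents. Attaching the randomness to the colors of a Borel coloring is an idea taken from \cite{ET}, as is the averaging that proves the easy implication. Our sampling rule is known in statistics as Poisson sampling with permanent random numbers \cite{BEJ}, and inflating the probabilities to avoid an empty sample is usual in randomized rounding \cite{RT}. Benjamini, Lyons, Peres and Schramm \cite[Section 5]{BLPS} cut amenable transitive graphs into finite pieces in a similar spirit, using randomly placed F\o lner sets. Intersecting the tails of a sequence with summable errors is a standard device in measured hyperfiniteness; compare \cite{Marks} and \cite[Section 9]{MT}. For related work on hyperfiniteness uniformly over a set of measures, see Elliott and Niu \cite{EN}.

Section \ref{sec:main} contains the entire proof of Theorem \ref{main}. Theorems \ref{cfw} and \ref{strict} are proved in Section \ref{sec:more}, and Section \ref{sec:rem} collects some remarks.

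\section{The proof of Theorem \ref{main}}\label{sec:main}

By the Lusin--Novikov theorem \cite[18.10]{Kechris95}, a Borel relation with countable sections is a countable union of graphs of Borel partial functions. Hence quantifying or summing over such sections, for instance over a component of $G$, preserves Borelness. We use this without further comment. We also need a standard coloring fact, whose proof we recall.

\begin{lemma}[Kechris--Solecki--Todorcevic \cite{KST}]\label{color}
A locally finite Borel graph on a standard Borel space $Z$ has a Borel coloring $\chi:Z\to\N$ in which neighbors get different colors.
\end{lemma}

\begin{proof}
Identify $Z$ with a Borel subset of $\R$, and list the open intervals with rational endpoints. Let $\chi(z)$ be the index of the first interval that contains $z$ and none of its neighbors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be uniformly Borel amenable. After passing to a subsequence of the pairs $(p_m,r_m)$, we have
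\begin{equation}\label{fast}
m\,\|p_m(x)-p_m(y)\|_1\le 2^{-m}\qquad\text{whenever }x\sim y.
\end{equation}
Lemma \ref{color}, applied to the graph joining distinct points at distance at most $2r_m$, gives a Borel map $\chi_m:X\to\N$ that is injective on every ball of radius $r_m$. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Put
\[
S_m(x)=\bigl\{z\in B_{r_m}(x):\ U_{\chi_m(z)}<m\,p_m(x,z)\bigr\},
\]
and define
\begin{equation}\label{formula}
x\equiv_{\cE_n}y\iff x=y,\ \text{ or }\ S_m(x)=S_m(y)\ne\emptyset\ \text{ for all }m>n.
\end{equation}
This condition is Borel in $x$, $y$ and $\omega=(U_j)\in[0,1]^\N$. For every $\omega$ it defines equivalence relations $\cE_1\subset\cE_2\subset\cdots$. If $x\equiv_{\cE_n}y$, then $B_{r_{n+1}}(x)$ meets $B_{r_{n+1}}(y)$. So the $\cE_n$-classes have diameter at most $2r_{n+1}$, and in particular are finite.

Now fix $x\sim y$. The points of $B_{r_m}(x)$ have distinct colors, so they belong to $S_m(x)$ independently. Since $\max\{0,1-t\}\le e^{-t}$,
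\begin{equation}\label{empty}
\PP\bigl(S_m(x)=\emptyset\bigr)\le\prod_z e^{-m\,p_m(x,z)}=e^{-m}\le 2^{-m}.
\end{equation}
A point $z$ can belong to exactly one of $S_m(x)$ and $S_m(y)$ only if $U_{\chi_m(z)}$ lies between $m\,p_m(x,z)$ and $m\,p_m(y,z)$. By the union bound and \eqref{fast},
\begin{equation}\label{differ}
\PP\bigl(S_m(x)\ne S_m(y)\bigr)\le\sum_z m\,|p_m(x,z)-p_m(y,z)|\le 2^{-m}.
\end{equation}
Summing \eqref{empty} and \eqref{differ} over $m>n$ gives $\PP(x\not\equiv_{\cE_n}y)\le 2^{1-n}\le 1/n$. Thus $G$ is randomized Borel hyperfinite.

Conversely, let $(\cE_n)$ be as in Definition \ref{def:hyp}, and fix $n$. Let $u_x$ be the uniform probability measure on the $\cE_{3n}$-class of $x$, and set $p_n(x,z)=\EE\,u_x(z)$. By Fubini's theorem $p_n$ is Borel, and $p_n(x)$ is a probability measure supported in $B_{D_{3n}}(x)$. For $x\sim y$,
\[
\|p_n(x)-p_n(y)\|_1\le\EE\|u_x-u_y\|_1= 2\,\PP(x\not\equiv_{\cE_{3n}}y)\le\frac{2}{3n}<\frac1n .\qedhere
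\]
\end{proof}

\section{The proofs of Theorems \ref{cfw} and \ref{strict}}\label{sec:more}

\begin{proof}[Proof of Theorem \ref{cfw}]
Each edge of $G$ lies in $\bigcup_n\cE_n$ almost surely, and a component has countably many edges. Hence $\PP(x\in A)=1$ for every $x$. The condition $x\in A$ is Borel in $(\omega,x)$, so Fubini's theorem gives (1).

For every $\omega$, the set $A$ is invariant and Borel, and $\cE_G|_A=\bigcup_n\cE_n|_A$ is hyperfinite. So (2) follows by choosing an $\omega$ for which $A$ is conull for each of the countably many measures.

For (3), let $d$ bound the degrees, fix $n\ge d/\eps$, and put $K=\sup_x|B_{D_n}(x)|<\infty$. Let $W$ be the random set of vertices that have a neighbor outside their own $\cE_n$-class. Then $\PP(x\in W)\le d/n\le\eps$ for every $x$. Given $\mu$, Fubini's theorem yields an $\omega$ with $\mu(W)\le\eps$. Each component left after deleting $W$ lies in one $\cE_n$-class, so it has at most $K$ points.
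\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
The averaging at the end of Section \ref{sec:main} proves the ``if'' part, since the diameter bound served there only to locate the supports.

Let $G$ be strictly Borel amenable. We first replace its measures by measures on $Z=X\times\N$ with the following property:
\begin{itemize}
\item[$(*)$] the measure of each vertex has finite support, and each point of $Z$ lies in the support for only finitely many vertices.
\end{itemize}
Fix $m$ and put $L=7m2^m$. Choose $z$ according to $p_L(x)$, and then choose $j$ uniformly from $\{d_G(x,z)+1,\dots,d_G(x,z)+L\}$. Let $\nu(x)$ be the law of $(z,j)$. Moving $x$ to a neighbor $y$ shifts the interval for $j$ by at most one, so
\[
\|\nu(x)-\nu(y)\|_1\le\|p_L(x)-p_L(y)\|_1+2/L\le 3/L.
\]
Let $J(x)$ be least such that the event $\{j\le J(x)\}$ has $\nu(x)$-measure at least $1-1/L$, and let $q_m(x)$ be $\nu(x)$ conditioned on this event. Then $q_m:X\times Z\to[0,1]$ is Borel and $\|q_m(x)-\nu(x)\|_1\le 2/L$. Therefore
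\[
m\,\|q_m(x)-q_m(y)\|_1\le 7m/L=2^{-m}\qquad\text{whenever }x\sim y.
\]
If $(z,j)$ is in the support of $q_m(x)$, then $d_G(x,z)<j\le J(x)$. Balls are finite, so $(*)$ holds.

Join two distinct points of $Z$ if some $q_m(x)$ gives positive mass to both. By $(*)$, this graph is Borel and locally finite. Lemma \ref{color} gives a Borel map $\chi_m:Z\to\N$ that is injective on the support of every $q_m(x)$. Put
\[
S_m(x)=\bigl\{w\in Z:\ U_{\chi_m(w)}<m\,q_m(x,w)\bigr\},
\]
and define $\cE_n$ by \eqref{formula}. If an $\cE_n$-class is not a singleton, the sets $S_{n+1}(x)$ of its members share a point $(z,j)$, so the class lies in $B_j(z)$. Thus $\cE_n$ is a finite subrelation of $\cE_G$. The estimates \eqref{empty} and \eqref{differ} hold with $q_m$ in place of $p_m$, and give $\PP(x\not\equiv_{\cE_n}y)\le 1/n$ for $x\sim y$.
\end{proof}

\section{Remarks and a question}\label{sec:rem}

\begin{remark}\label{rem:bound}
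Suppose that Definition \ref{def:hyp} is read with a finite bound that may depend on $\omega$. The converse in Theorem \ref{main} still holds. Indeed, let $D(\omega)$ be the largest diameter of an $\cE_{3n}$-class. The event $\{D>r\}$ is a projection of a Borel set, hence measurable \cite[21.10]{Kechris95}, and we can choose $r$ with $\PP(D>r)<1/(6n)$. Replace $u_x$ by the point mass at $x$ whenever the class of $x$ has diameter greater than $r$. Then $p_n(x)=\EE\,u_x$ is supported in $B_r(x)$, and for $x\sim y$ we get $\|p_n(x)-p_n(y)\|_1<2\bigl(\frac1{3n}+\frac1{6n}\bigr)=\frac1n$.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{main} and \ref{strict} use the degree bound only to know that balls are finite. Both equivalences therefore hold for all locally finite Borel graphs, with the definitions extended verbatim.
\end{remark}

\begin{remark}
The argument of \cite{ET} also produces finite families of packings, which that paper uses in its study of F\o lner graphs. They are not part of Theorem \ref{main}, and we do not construct them. Our $\cE_n$ may take infinitely many values as $\omega$ varies.
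\end{remark}

\noindent
Recall that $\cE_G$ is \textbf{Borel amenable} if there are Borel functions $p_n$ satisfying (1) of Definition \ref{def:amen} with $\|p_n(x)-p_n(y)\|_1\to0$ for each edge separately. Our argument needs errors that are summable on every edge, and passing to a subsequence need not achieve this. So it does not settle the second half of \cite[Question 7.2]{ET}.

\begin{question}[Elek--Tim\'ar]
If $\cE_G$ is Borel amenable, is there a random increasing sequence of finite Borel subequivalence relations $\cE_n$ with $\PP(x\not\equiv_{\cE_n}y)\to0$ whenever $x\sim y$?
\end{question}

\end{document}
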